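# Path-independent integral representations and optimal regularity of quantum Rényi divergences on von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kibe and Roy expressed the $\alpha$–$z$ Rényi divergence of two normal states as an integral of escort relative entropies along a ray $z=c\alpha$. We extend this representation to arbitrary paths in the parameter plane. The relative entropies of two escort states are the components of the gradient of one concave potential. On every von Neumann algebra, this potential and both escorts are infinitely differentiable, of Gevrey class two, in the interior of the finiteness domain. The class is optimal: we exhibit density operators whose sandwiched divergence is finite at all orders and lies in no smaller Gevrey class on any interval. In particular, it is nowhere analytic. We also compute the Hessian of the potential in modular terms. As a result, the escort susceptibility and its relation to Fisher and skew information, previously available for faithful matrices, extend to all von Neumann algebras.

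## 1 Introduction

Araki's relative entropy $D(\psi\Vert\omega)$ [1] compares normal states on any von Neumann algebra, including the type III algebras of quantum field theory. The $\alpha$–$z$ Rényi divergences [2] contain the Petz ($z=1$) and sandwiched ($z=\alpha$) families. They are defined in the same generality through Haagerup's $L^p$ spaces [3, 4, 5].

Kibe and Roy [6] connected the two notions by proving

$$
D_{\alpha,c\alpha}(\psi\Vert\omega)=\frac{\alpha}{\alpha-1}\int_1^\alpha\frac{D(\psi^{(c)}_\beta\Vert\omega)}{\beta^2}\,d\beta ,\tag{1.1}
$$

where $\psi^{(c)}_\beta$ is an escort state. Their theorem concerns rays only. On a general algebra it identifies the integrand as a monotone left derivative, and even measurability of $\beta\mapsto\psi_\beta^{(c)}$ is taken as a hypothesis in [6, Appendix B]. The derivative of the integrand is computed there for faithful matrices, with the remark that the general case needs further regularity.

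We remove these restrictions. For faithful density matrices the construction is as follows. Put $a=\alpha/z$, $b=(1-\alpha)/z$ and $T=\rho^{a/2}\sigma^{b/2}$. Normalizing $(T^*T)^z$ gives the escort $\eta$ of [6], and normalizing $(TT^*)^z$ gives a second escort $\xi$. Our representation is

$$
D_{\alpha,z}(\rho\Vert\sigma)=\frac{z}{1-\alpha}\int_\Gamma\big[D(\xi\Vert\rho)\,da+D(\eta\Vert\sigma)\,db\big].\tag{1.2}
$$

The path $\Gamma$ starts anywhere on the line $\alpha=1$ and ends at $(\alpha,z)$. Rays are the paths with $da=0$. Theorem 2.2 proves (1.2) on arbitrary von Neumann algebras, under the hypotheses used for (1.1).

The main difficulty is regularity, and here infinite dimensions bring a new phenomenon. For faithful matrices everything is real analytic in $(\alpha,z)$. In general, we show that the $n$th derivatives of the divergence and of the escorts exist and are bounded by $C^{n+1}(n!)^2$. The exponent two cannot be lowered, even for the sandwiched divergence (Theorem 2.4). Theorem 2.3 identifies the second derivatives.

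Several ingredients have antecedents. The matrix identity behind (1.1) goes back to Bao, Moosa and Shehzad [7]. Lin and Tomamichel [8] studied parameter derivatives for matrices. The coordinates $(a,b)$ appear in [2], and the susceptibility kernel and the slope identities that we extend are those of [6, Section 3]. On general algebras, Hiai and Jenčová [5] proved monotonicity in $\alpha$ for $\alpha<1$ and for $1<\alpha\le2z$, and the limit $\alpha\downarrow1$ for $z>1/2$. Both results follow here for all $z>0$.

The proof in [6] rests on quasi-Banach interpolation [9]. We argue differently. We write the Rényi moment as the trace of a rational function in the continuous core, and cut off the logarithms of both densities at level $N$. The error is exponentially small in $N$, while the truncated function is holomorphic within distance of order $1/N$ of the real parameters. These two rates produce the exponent two. Deducing smoothness from such approximations is a classical idea, see [14]. Spectral cutoffs are used for a different integral representation in [13].

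Section 2 states the main results. Sections 3 and 4 derive their consequences, and Section 5 contains the proofs. Section 6 lists open points, and Appendix A constructs the nonanalytic example.

## 2 Preliminaries and main results

### 2.1 $\alpha$–$z$ Rényi divergences

We use Haagerup's spaces as presented in [10, 16]. Let $M$ be a von Neumann algebra with core $\mathcal N$, trace $\tau$ and dual action $\theta$. The space $L^p(M)$ consists of the $\tau$-measurable $X$ with $\theta_s(X)=\mathrm e^{-s/p}X$. The density $h_\varphi\in L^1(M)_+$ of $\varphi\in M_*^+$ satisfies

$$
\tau(h_\varphi^{1/2}Xh_\varphi^{1/2})=\varphi\Big(\int_{\mathbb R}\theta_s(X)\,ds\Big),\qquad X\in\mathcal N_+ .\tag{2.1}
$$

We write $\mu_t$ for generalized singular numbers and $\|X\|_{q,\tau}^q=\int_0^\infty\mu_t(X)^q\,dt$ for the tracial norms. We use the elementary inequalities for $\mu_t$ from [11], and [11, Lemma 4.8]:

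$$
\mu_t(X)=t^{-1/p}\|X\|_p,\qquad X\in L^p(M).\tag{2.2}
$$

Powers and logarithms are taken on supports.

Throughout, $\psi,\omega$ are normal states with $s(\psi)s(\omega)\ne0$, and $h=h_\psi$, $k=h_\omega$. We identify $(\alpha,z)$ with the point

$$
P=(a,b)=\Big(\frac\alpha z,\frac{1-\alpha}z\Big),\qquad a>0,\quad a+b=\frac1z>0 .
$$

For $b\ge0$ put $T_P=h^{a/2}k^{b/2}$. For $b<0$, let $T_P$ be the unique element of $L^{2z}(M)s(\omega)$ with

$$
T_P\,k^{-b/2}=h^{a/2},
$$

if one exists. Existence forces $s(\psi)\le s(\omega)$. Let $\mathcal D$ be the set of points where $T_P$ is defined, and $\mathcal D^\circ$ its interior.

By [4, Lemma 7], the Rényi moment $Q=Q_{\alpha,z}$ equals $\|T_P\|_{2z}^{2z}$ on $\mathcal D$ and is infinite elsewhere. The divergence is $D_{\alpha,z}=(\alpha-1)^{-1}\log Q$. We introduce the potential

$$
\Psi=-\frac1z\log Q=-2\log\|T_P\|_{2z},\qquad\text{so that}\qquad D_{\alpha,z}=\Psi/b .
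$$

**Proposition 2.1 (Finiteness domain).**

1. Both $(0,\infty)^2$ and $\mathcal D+(0,\infty)^2$ lie in $\mathcal D^\circ$.
2. If $Q_{\alpha_0,z_0}<\infty$ with $\alpha_0>1$, then $\mathcal D^\circ$ contains every point with $\alpha<\alpha_0$ and $(\alpha-1)/z<(\alpha_0-1)/z_0$.

### 2.2 Escort states and their susceptibility

Let $T=u|T|$ be the polar decomposition of $T=T_P$, with $u\in M$. The two escort states are

$$
h_\eta=|T|^{2z}/Q,\qquad h_\xi=|T^*|^{2z}/Q=u\,h_\eta u^* .
$$

At $(\beta,c\beta)$, the state $\eta$ is the escort $\psi_\beta^{(c)}$ of [6].

The relative modular operator acts on $L^2(M)$ by $\Delta_{\varphi',\varphi}^{it}\zeta=h_{\varphi'}^{it}\zeta h_\varphi^{-it}$. Write $\Delta_\varphi=\Delta_{\varphi,\varphi}$. On $L^2(M)s(\varphi)$ let $\mathsf Y_\varphi=\log\Delta_\varphi$, with the value $-\infty$ on the kernel of $\Delta_\varphi$.

Suppose that $s(\varphi)\le s(\varphi')$ and that $h_\varphi^{1/2}$ is in the domain of $\log\Delta_{\varphi',\varphi}$. Then $D(\varphi\Vert\varphi')=-\langle h_\varphi^{1/2},\log\Delta_{\varphi',\varphi}h_\varphi^{1/2}\rangle$, and we set

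$$
\ell(\varphi\Vert\varphi')=-\log\Delta_{\varphi',\varphi}\,h_\varphi^{1/2}-D(\varphi\Vert\varphi')\,h_\varphi^{1/2}.
$$

The squared norm of this vector is the relative entropy variance $V(\varphi\Vert\varphi')$. For $t>0$ define continuous functions on $[-\infty,\infty)$ by

$$
g_t(y)=\frac{\tanh(y/2)}{t\tanh(y/2t)},\qquad \tilde g_t(y)=\frac{\tanh(y/2)}{t\sinh(y/2t)} .
$$

The function $g_t$ takes values between $1$ and $1/t$, and $0\le\tilde g_t\le g_t$. The susceptibility is

$$
\mathcal V_t(\varphi\Vert\varphi')=\langle\ell,g_t(\mathsf Y_\varphi)\ell\rangle,\qquad \ell=\ell(\varphi\Vert\varphi').
$$

For faithful matrices, let $p_i$ be the eigenvalues of $\varphi$ and $L=\log\varphi-\log\varphi'-D(\varphi\Vert\varphi')$. Symmetrizing in $i,j$ gives

$$
\mathcal V_t=\sum_{i,j}\frac{p_i-p_j}{2t}\coth\Big(\frac{\log p_i-\log p_j}{2t}\Big)|L_{ij}|^2,
$$

which is the quadratic form of [6, Proposition 3.1].

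### 2.3 Integral representation theorem

A map with values in a Banach space is of *Gevrey class* $G^\gamma$ if it is $C^\infty$ and, on each compact set, its derivatives of order $n$ are bounded by $C^{n+1}(n!)^\gamma$. The class $G^1$ is real analyticity. Each class with $\gamma\ge1$ is stable under products, differentiation and composition with analytic maps [15].

A piecewise $C^1$ path $\Gamma:[0,1]\to\mathcal D$ is *admissible* if $\Gamma((0,1))\subset\mathcal D^\circ$ and $\Gamma$ is affine in $(a,b)$ near any endpoint outside $\mathcal D^\circ$.

**Theorem 2.2 (Integral representation along arbitrary paths).** Let $M$ be an arbitrary von Neumann algebra.

1. The function $\Psi$ and the $M_*$-valued maps $\eta,\xi$ are of class $G^2$ on $\mathcal D^\circ$, and there
$$
\partial_a\Psi=D(\xi\Vert\psi),\qquad\partial_b\Psi=D(\eta\Vert\omega).\tag{2.3}
$$
2. For every admissible path $\Gamma$ from $P_0$ to $P_1$,
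$$
\Psi(P_1)-\Psi(P_0)=\int_\Gamma\big[D(\xi\Vert\psi)\,da+D(\eta\Vert\omega)\,db\big],\tag{2.4}
$$
and the integrand is Lebesgue integrable along $\Gamma$.
3. Suppose that $s(\psi)\le s(\omega)$, $\alpha\neq1$ and $Q_{\alpha,z}<\infty$. For every admissible path from the line $b=0$ to $(\alpha,z)$,
$$
D_{\alpha,z}(\psi\Vert\omega)=\frac z{1-\alpha}\int_\Gamma\big[D(\xi\Vert\psi)\,da+D(\eta\Vert\omega)\,db\big].\tag{2.5}
$$
Every straight segment with such endpoints is admissible.

On the segment $a=1/c$, formula (2.5) is (1.1). Without support inclusion, (2.4) contributes the initial value $\Psi(a,0)=-a\log\operatorname{tr}\,(s(\omega)h^as(\omega))^{1/a}$. This recovers the boundary term of [6, Proposition 2.2].

**Theorem 2.3 (Response).** On $\mathcal D^\circ$ the vectors $\ell_1=\ell(\xi\Vert\psi)$ and $\ell_2=\ell(\eta\Vert\omega)$ exist, and

$$
\partial_a^2\Psi=-z\,\mathcal V_z(\xi\Vert\psi),\qquad
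\partial_b^2\Psi=-z\,\mathcal V_z(\eta\Vert\omega),\qquad
\partial_a\partial_b\Psi=-z\operatorname{Re}\langle u^*\ell_1u,\tilde g_z(\mathsf Y_\eta)\ell_2\rangle .\tag{2.6}
$$

This Hessian is negative semidefinite.

**Theorem 2.4 (Optimality).** For each $c>0$ there are density operators $\rho\le C\sigma$ on $\ell^2$ with the following property. The function $\alpha\mapsto D_{\alpha,c\alpha}(\rho\Vert\sigma)$ is finite for all $\alpha>0$, and on no open interval does it belong to a class $G^\gamma$ with $\gamma<2$. The same holds for the integrand of (1.1).

### A matrix calculation

For faithful matrices put $X=\sigma^{b/2}\rho^a\sigma^{b/2}$. Since $\partial_bz=-z^2$ and $z\log X=\log\eta+\log Q$,

$$
\partial_b\log Q=z\operatorname{Tr}\eta\log\sigma-z^2\operatorname{Tr}\eta\log X=-z\big[D(\eta\Vert\sigma)+\log Q\big].
$$

This is the second identity in (2.3), and the first follows by exchanging $\rho$ and $\sigma$. On a general algebra the logarithms are not $\tau$-measurable and the space containing $X$ varies with $P$, so this calculation is only formal.

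## 3 Order dependence and escort response

In this section $s(\psi)\le s(\omega)$.

### 3.1 Rays and lines of constant $z$

Let $R_c(\beta)=D(\psi_\beta^{(c)}\Vert\omega)$, and let $\mathcal J_c$ be the interval on which $Q_{\beta,c\beta}$ is finite.

**Corollary 3.1 (Escort susceptibility).** In the interior of $\mathcal J_c$, the map $\beta\mapsto\psi_\beta^{(c)}$ is of class $G^2$ in the predual norm, and

$$
R_c'(\beta)=\frac1\beta\,\mathcal V_{c\beta}(\psi_\beta^{(c)}\Vert\omega).\tag{3.1}
$$

Either $R_c'>0$ throughout, or $\psi=\omega(e\,\cdot\,)/\omega(e)$ for a projection $e\le s(\omega)$ in the centralizer of $\omega$. In the latter case $R_c$ is constant.

*Proof.* The points in question lie in $\mathcal D^\circ$ by Proposition 2.1. Since $db/d\beta=-1/(c\beta^2)$, (3.1) follows from (2.6).

Suppose that (3.1) vanishes at some $\beta$. Then $\ell_2=0$, so $h_\eta^{1/2}$ is an eigenvector of $\Delta_{\omega,\eta}$. With $e=s(\eta)$, this says that $k^{it}e=\mathrm e^{-itR_c(\beta)}h_\eta^{it}$. Hence $e$ commutes with $k$, and $T^*T$ is a multiple of $k^{a+b}e$. Compress by spectral projections of $k$ for compact subsets of $(0,\infty)$ and cancel the factors $k^{b/2}$. This shows that $h^a$ is a multiple of $k^ae$. Conversely, for such $\psi$ every escort equals $\psi$. ∎

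In particular, the measurability hypothesis of [6, Appendix B] always holds.

**Corollary 3.2 (Fixed $z$).** If $Q_{\alpha,z}<\infty$, then

$$
D_{\alpha,z}(\psi\Vert\omega)=\frac1{\alpha-1}\int_1^\alpha\big[D(\eta_{\beta,z}\Vert\omega)-D(\xi_{\beta,z}\Vert\psi)\big]\,d\beta .
$$

For every $z>0$, the divergence is nondecreasing in $\alpha$ on $(0,\infty)\setminus\{1\}$.

*Proof.* Apply (2.5) on the line $a+b=1/z$. The orders with finite moment form an interval by Proposition 2.1. On it, $\log Q_{\alpha,z}=-z\Psi$ is convex by Theorem 2.3 and Section 5.5, and vanishes at $\alpha=1$. Its difference quotients at $1$ are therefore nondecreasing. ∎

### 3.2 Order derivatives and quantum Fisher information

Pass to the corner in which $\omega$ is faithful. Let $\psi_t$ be the modular orbit of $\psi$, with density $k^{it}hk^{-it}$. Its Wigner–Yanase and Fisher informations are

$$
I_{\rm WY}=\frac12\Big\|\frac{d}{dt}h_{\psi_t}^{1/2}\Big|_{t=0}\Big\|_2^2,\qquad
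F_Q=\sup_{X=X^*\in M}\Big\{2\frac d{dt}\psi_t(X)\Big|_{t=0}-\psi(X^2)\Big\}.
$$

For matrices these are $I_{\rm WY}(\rho,\log\sigma)$ and $F_Q(\rho,\log\sigma)$ in the conventions of [6].

**Corollary 3.3 (Slopes at order one).** Assume that $Q_{\alpha_0,z_0}<\infty$ for a single pair with $\alpha_0>1$. Then $D_{\alpha,z}$ extends to a $G^2$ function near the whole line $\alpha=1$, where it equals $D(\psi\Vert\omega)$. The slopes $S_c=\frac d{d\alpha}D_{\alpha,c\alpha}|_{\alpha=1}$ satisfy

$$
S_c=\tfrac12\mathcal V_c(\psi\Vert\omega),\qquad S_1=\tfrac12V(\psi\Vert\omega),\qquad S_{1/2}-S_1=\tfrac18F_Q,\qquad S_1-S_2=\tfrac14I_{\rm WY}.
$$

*Proof.* The line $b=0$ lies in $\mathcal D^\circ$ by Proposition 2.1, and on it $\Psi=0$ and $\eta=\psi$. Thus $D_{\alpha,z}=\int_0^1\partial_b\Psi(a,rb)\,dr$. This gives the extension and, by (2.6), the formula for $S_c$.

Put $\ell=\ell(\psi\Vert\omega)$ and $e=s(\psi)$, and let $\nu$ be the spectral measure of $\mathsf Y_\psi$ in $\ell$. With $U_t=k^{it}h^{-it}$ we have $h_{\psi_t}^{1/2}=U_th^{1/2}U_t^*$. The vector $U_th^{1/2}$ has derivative $-i(\ell+D(\psi\Vert\omega)h^{1/2})$ at $0$. Hence, at $t=0$,

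$$
\frac d{dt}h_{\psi_t}^{1/2}=-i(\ell-\ell^*),\qquad \frac d{dt}\psi_t(X)=-2\operatorname{Re}\langle Xh^{1/2},i\ell\rangle .
$$

Lemma 5.4 below gives

$$
I_{\rm WY}=\nu(\{-\infty\})+\frac12\int_{\mathbb R}(1-\mathrm e^{y/2})^2\,d\nu=\int\big(1-\operatorname{sech}(y/2)\big)\,d\nu .
$$

Next, $F_Q=4\|\Pi(i\ell)\|^2$, where $\Pi$ is the real orthogonal projection onto the closure of $M_{\rm sa}h^{1/2}$. It is the identity on $(1-e)L^2(M)e$. On $eL^2(M)e$ it equals $(1+\mathsf S)(1+\Delta_\psi)^{-1}$, with $\mathsf S$ the Tomita operator [17]. Since $\mathsf Se\ell=e\ell$ by Lemma 5.4, we get $\Pi(i\ell)=-i\tanh(\mathsf Y_\psi/2)\ell$. Thus $F_Q=4\int\tanh^2(y/2)\,d\nu$.

The claims now follow from $g_1=1$, $g_{1/2}=1+\tanh^2(y/2)$ and $g_2=\frac12(1+\operatorname{sech}(y/2))$. ∎

## 4 Application to hypothesis testing

Suppose that $D_{\alpha,\alpha}(\psi\Vert\omega)<\infty$ for some $\alpha>1$, and put

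$$
E(r)=\sup_{\alpha>1}\frac{\alpha-1}{\alpha}\big[r-D_{\alpha,\alpha}(\psi\Vert\omega)\big].
$$

For injective $M$, this is the strong converse exponent of binary discrimination [18]. In [6, Corollary 5.1], the equation for the optimizing order assumes continuity of $R_1$, and uniqueness assumes strict monotonicity. Neither assumption is needed. Let $r_*$ be the supremum of $R_1$ over the interior of $\mathcal J_1$.

**Corollary 4.1.** For $D(\psi\Vert\omega)<r<r_*$ the optimizing order $\alpha_r$ is unique and solves $R_1(\alpha_r)=r$. On this interval $E$ is smooth, and

$$
E'(r)=1-\frac1{\alpha_r},\qquad E''(r)=\frac1{\alpha_r\,\mathcal V_{\alpha_r}(\psi^{(1)}_{\alpha_r}\Vert\omega)}>0 .
$$

*Proof.* We have $E(r)=\sup_{b<0}\{\Psi(1,b)-br\}$, with $b=1/\alpha-1$. The objective is concave and has derivative $R_1(\alpha)-r$. If the interval is nonempty, Corollary 3.1 gives $R_1'>0$. Apply the inverse function theorem and (3.1). ∎

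## 5 Proof of the integral representation

Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

### 5.1 The finiteness domain

Let $p_N$ and $q_N$ be the spectral projections of $h$ and $k$ for $[\mathrm e^{-N},\mathrm e^N]$. They have trace at most $\mathrm e^N$ and increase to $s(\psi)$ and $s(\omega)$.

If $Xk^t=0$ for some $t>0$, then $Xq_N=0$ for all $N$, so $Xs(\omega)=0$. This cancellation rule gives uniqueness of $T_P$ and $T_P=s(\psi)T_Ps(\omega)$. From the definition we also have

$$
p_NT_Pq_N=(h^{a/2}p_N)(k^{b/2}q_N),\tag{5.1}
$$

$$
h^{v_1/2}\,T_P\,k^{v_2/2}=T_{P+v},\qquad v\in[0,\infty)^2 .\tag{5.2}
$$

By (5.1), $T_P=0$ would force $s(\psi)s(\omega)=0$, so $Q>0$. By (5.2) and Hölder's inequality, $\Psi$ is nondecreasing in both coordinates.

*Proof of Proposition 2.1.* Part 1 follows from the definition and (5.2).

For part 2, let $T_0$ be the factor at $(a_0,b_0)$, where $b_0<0$. The stated region is the open set $\{b>b_0,\ b/a>b_0/a_0\}$. By (5.2), only the case $a<a_0$, $b<0$ needs an argument. Choose $\varrho$ with $\varrho a+b>0>\varrho a_0+b_0$. For $n\ge0$ put

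$$
e_n=\mathbf 1_{[\mathrm e^{-n-1},\mathrm e^{-n})}(k),\qquad e'_n=\mathbf 1_{[0,\mathrm e^{-\varrho n})}(h),\qquad X_n=h^{a/2}k^{b/2}e_n .
$$

Then $\|e_n'X_n\|\le C\mathrm e^{-n(\varrho a+b)/2}$. Moreover,

$$
(1-e_n')X_n=h^{(a-a_0)/2}(1-e_n')\,T_0\,k^{(b-b_0)/2}e_n ,
$$

whose singular numbers are at most $\mathrm e^{-n[(\varrho a+b)-(\varrho a_0+b_0)]/2}\mu_t(T_0)$.

Hence $\mu_t(X_n)\le C\mathrm e^{-\kappa n}t^{-C}$ for $t\le1$. Use $\mu_{\sum t_n}(\sum X_n)\le\sum\mu_{t_n}(X_n)$ with $t_n$ decaying at a small exponential rate. It follows that

$$
T=h^{a/2}k^{b/2}\mathbf 1_{[1,\infty)}(k)+\sum_{n\ge0}X_n
$$

converges in measure. We have $T=Ts(\omega)$ and $(Tk^{-b/2}-h^{a/2})q_N=0$ for all $N$. Since $s(\psi)\le s(\omega)$, this gives $Tk^{-b/2}=h^{a/2}$. Applying $\theta_s$ and the cancellation rule yields $\theta_s(T)=\mathrm e^{-s/2z}T$, so $T\in L^{2z}(M)$. ∎

### 5.2 Holomorphic approximation in the core

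To treat both escorts at once, we work in $\hat M=M_2(M)$. Its core is $M_2(\mathcal N)$, whose trace we still call $\tau$. Put

$$
\mathbf T=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad \mathbf k=\operatorname{diag}(h,k),\qquad\mathbf p_N=\operatorname{diag}(p_N,q_N),\qquad\mathbf T_N=\mathbf p_N\mathbf T\mathbf p_N .
$$

For $v\in\mathbb C^2$ let $A_N=\operatorname{diag}(v_1,v_2)\,\mathbf p_N\log\mathbf k$, so that $\|A_N\|\le N\max_j|v_j|$. By (5.1), $\mathbf T_N$ extends to an entire function of $P$, with

$$
\mathbf T_N(P+v)=\mathrm e^{A_N/2}\,\mathbf T_N(P)\,\mathrm e^{A_N/2}.\tag{5.3}
$$

Fix a point of $\mathcal D^\circ$. Choose a closed square $\Sigma$ centred there and $\delta>0$ with $\Sigma-(2\delta,2\delta)\subset\mathcal D$. Fix an integer $m>\max_\Sigma z$, and set

$$
r_\pm(t)=\frac t{t\pm i},\qquad F(t)=\big(r_+(t)r_-(t)\big)^m=\Big(\frac{t^2}{1+t^2}\Big)^m .
$$

**Lemma 5.1.** Uniformly for $P\in\Sigma$ and $N\ge1$:

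1. $\|r_\pm(\mathbf T)\|_{2m,\tau}\le C$ and $\|r_\pm(\mathbf T)-r_\pm(\mathbf T_N)\|_{2m,\tau}\le C\mathrm e^{-\kappa N}$.
2. The map $v\mapsto r_\pm(\mathbf T_N(P+v))$ is holomorphic and bounded by $C$ in $L^{2m}(\tau)$ on the polydisc $|v_j|<1/(3N)$.

*Proof.* By (5.2), $\mathbf T=\mathbf k^\delta\mathbf T'\mathbf k^\delta$, where $\mathbf T'$ belongs to the point $P-(2\delta,2\delta)$. The Haagerup norms of $\mathbf T$ and $\mathbf T'\mathbf k^\delta$ are bounded on $\Sigma$, by Hölder's inequality and monotonicity of $\Psi$. Write

$$
(1-\mathbf p_N)\mathbf T=\mathbf 1_{(\mathrm e^N,\infty)}(\mathbf k)\,\mathbf T+\mathbf 1_{(0,\mathrm e^{-N})}(\mathbf k)\,\mathbf k^\delta\cdot\mathbf T'\mathbf k^\delta .
$$

The first term has a support of trace at most $2\mathrm e^{-N}$. By (2.2), the second has $\mu_t\le C\mathrm e^{-\delta N}t^{-C}$ for $t\le1$. Since $\mathbf T-\mathbf T_N=(1-\mathbf p_N)\mathbf T+\mathbf p_N\mathbf T(1-\mathbf p_N)$, we obtain

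$$
\mu_\varepsilon(\mathbf T-\mathbf T_N)\le\varepsilon\quad\text{with}\quad\varepsilon=C\mathrm e^{-\kappa N}.
$$

By the resolvent identity, the same bound holds for $X=r_\pm(\mathbf T)-r_\pm(\mathbf T_N)$.

Both $r_\pm(\mathbf T)$ and $r_\pm(\mathbf T_N)$ satisfy $\mu_t\le\min\{1,Ct^{-1/2z}\}$. They are therefore bounded in $L^{2m}(\tau)$, and in $L^q(\tau)$ for a fixed $q$ with $2\max_\Sigma z<q<2m$. Splitting the integral at $t=\varepsilon$ gives

$$
\|X\|_{2m,\tau}^{2m}\le2^{2m}\varepsilon+\varepsilon^{2m-q}\|X\|_{q,\tau}^q ,
$$

which proves part 1.

For part 2, let $\mathbf T_N=\mathbf T_N(P)$ and $B=\pm i(\mathrm e^{-A_N}-1)(\mathbf T_N\pm i)^{-1}$. On the polydisc, $\|B\|\le\mathrm e^{1/3}-1<1/2$. By (5.3),

$$
\mathbf T_N(P+v)\pm i=\mathrm e^{A_N/2}(1+B)(\mathbf T_N\pm i)\,\mathrm e^{A_N/2}.
$$

This operator is invertible, and

$$
r_\pm(\mathbf T_N(P+v))=\mathrm e^{A_N/2}\,r_\pm(\mathbf T_N)\,(1+B)^{-1}\mathrm e^{-A_N/2}.
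$$

The right side is holomorphic in $v$, with norm at most $3\|r_\pm(\mathbf T_N)\|_{2m,\tau}$. ∎

We shall use the two-constants theorem [19] in the following form. Let a holomorphic function be bounded by $A$ on a domain and by $\varepsilon\le A$ on a boundary arc. At an interior point it is then bounded by $\varepsilon^\vartheta A^{1-\vartheta}$, where $\vartheta$ is the harmonic measure of the arc at that point.

**Lemma 5.2.** In the interior of $\Sigma$, the map $P\mapsto F(\mathbf T)\in L^1(\tau)$ is of class $G^2$. Moreover, $F(\mathbf T_N)\to F(\mathbf T)$ locally uniformly with all derivatives.

*Proof.* Lemma 5.1 and Hölder's inequality give

$$
\|F(\mathbf T)-F(\mathbf T_N)\|_{1,\tau}\le C\mathrm e^{-\kappa N}.\tag{5.4}
$$

Let $P$ range over a compact subset of the interior, and let $N$ be large. The difference $G_N=F(\mathbf T_{N+1})-F(\mathbf T_N)$ is holomorphic and bounded by $C$ on the polydisc of radius $1/(3N+3)$ about $P$. At its real points, it is bounded by $C\mathrm e^{-\kappa N}$.

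Compose $G_N$ with unit functionals, and apply the two-constants theorem on half-discs, one variable at a time. This bounds $G_N$ by $C\mathrm e^{-\kappa N}$, with a smaller $\kappa$, on the polydisc of half the radius. By Cauchy's estimates, its derivatives of order $n$ at $P$ are at most

$$
C\,n!\,(6N+6)^n\mathrm e^{-\kappa N}.
$$

The sum of these bounds over $N$ is at most $C^{n+1}(n!)^2$. The initial term of the telescoping series is analytic, so both claims follow. ∎

### 5.3 From the core trace to modular operators

The first lemma is a form of the standard description of $L^2$ of the core. See [12] for related trace formulas.

**Lemma 5.3.** Let $H\in L^1(\hat M)_+$ have support $e$. The formula $\mathcal U(\zeta\otimes\chi)=\zeta\,\chi(\log H)$, for bounded square-integrable $\chi$, extends to an isometry

$$
\mathcal U:\ L^2(\hat M)e\otimes L^2(\mathbb R,dx)\longrightarrow L^2(\tau).
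$$

Let $G$ be a bounded Borel function and $H'\in L^1(\hat M)_+$. Under $\mathcal U$, right multiplication by $G(\log H)$ corresponds to $G(x)$, and left multiplication by $G(\log H')$ corresponds to $G(\log\Delta_{H',H}+x)$. All these functions are set to zero on kernels.

*Proof.* We have $\int\theta_s(|\chi|^2(\log H))\,ds=\|\chi\|_2^2\,e$. Thus (2.1), with $h_\varphi=\zeta^*\zeta$, gives $\|\zeta\chi(\log H)\|_{2,\tau}=\|\zeta\|_2\|\chi\|_2$. Polarizing in $\chi$ and then in $\zeta$ proves isometry.

The assertion on right multiplication is immediate. For left multiplication, the identity

$$
H'^{\,it}\zeta\,\chi(\log H)=(\Delta_{H',H}^{it}\zeta)\,H^{it}\chi(\log H)
$$

intertwines the two groups, and hence their spectral measures. ∎

**Lemma 5.4 (Reflection).** Suppose that $\ell=\ell(\varphi\Vert\varphi')$ exists, and put $e=s(\varphi)$. Then $\Delta_\varphi^{1/2}e\ell=(e\ell)^*$. Consequently, the spectral measure $\nu$ of $\mathsf Y_\varphi$ in $\ell$ satisfies $\nu(-dy)=\mathrm e^y\nu(dy)$ on $\mathbb R$.

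*Proof.* Let $\zeta=\log\Delta_{\varphi',\varphi}h_\varphi^{1/2}$ and $U_t=e\,h_{\varphi'}^{it}h_\varphi^{-it}\in eMe$. Then

$$
U_th_\varphi^{1/2}=e\,\Delta_{\varphi',\varphi}^{it}h_\varphi^{1/2},\qquad U_t^*h_\varphi^{1/2}=\Delta_\varphi^{it}\Delta_{\varphi',\varphi}^{-it}h_\varphi^{1/2}.
$$

Their derivatives at $0$ are $ie\zeta$ and $-ie\zeta$. The Tomita operator $\mathsf S$ maps the first vector to the second, and is closed and antilinear. It therefore fixes $e\zeta$, and hence $e\ell$.

Since $\mathsf S=J\Delta_\varphi^{1/2}$, with $J$ the adjoint operation, the first claim follows. The second follows because $J$ reverses the sign of $\mathsf Y_\varphi$. ∎

### 5.4 Regularity, gradient and Hessian

**Regularity.** Take $H=|\mathbf T|^{2z}/Q=\operatorname{diag}(h_\xi,h_\eta)$ in Lemma 5.3, and define

$$
f(\lambda)=(1+\mathrm e^{-\lambda})^{-m},\qquad\lambda(x)=(a+b)x-\Psi,\qquad\chi(x)^2=\mathrm e^{-x}f(\lambda(x)).
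$$

Then $\log\mathbf T^2=\lambda(\log H)$ and $F(t)=f(\log t^2)$. The function $\chi\ge0$ decays exponentially at both ends because $m>z$, and $F(\mathbf T)^{1/2}=\mathcal U(H^{1/2}\otimes\chi)$. Hence, for $X\in\hat M$,

$$
\tau(XF(\mathbf T))=Z\operatorname{tr}(XH),\qquad Z=\int f(\lambda(x))\,\mathrm e^{-x}dx=Q\,z\,\mathrm B(m-z,z),\tag{5.5}
$$

where $\mathrm B$ is the Beta function.

Restriction from $L^1(\tau)$ to $\hat M_*$ is a contraction, and $z\mathrm B(m-z,z)$ is positive and analytic. By Lemma 5.2, $Q\xi$ and $Q\eta$ are therefore of class $G^2$. So are $Q$, $\Psi$, $\xi$ and $\eta$.

**Existence of $\ell_1,\ell_2$.** Since $F(\mathbf T_N)$ is supported in $\mathbf p_N$, (5.4) gives $\tau((1-\mathbf p_N)F(\mathbf T))\le C\mathrm e^{-\kappa N}$. We have $s(H)\le s(\mathbf k)$. By Lemma 5.3, this trace is the mass of $\{|\log\Delta_{\mathbf k,H}+x|>N\}$ in the product vector $H^{1/2}\otimes\chi$.

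Restricting to $|x|\le1$ shows that the spectral measure of $\log\Delta_{\mathbf k,H}$ in $H^{1/2}$ has exponential tails. Thus $D_1=D(\xi\Vert\psi)$ and $D_2=D(\eta\Vert\omega)$ are finite, and $\ell_1,\ell_2$ exist.

Fix $v\in\mathbb R^2$, and put

$$
\mathbf c(x)=\operatorname{diag}\big(v_1(x-D_1),\,v_2(x-D_2)\big),\qquad\boldsymbol\ell=\operatorname{diag}(v_1\ell_1,v_2\ell_2).
$$

Lemma 5.3 and the spectral theorem give

$$
A_NF(\mathbf T)^{1/2}\longrightarrow\mathcal U\Big(\chi(x)\big[\mathbf c(x)H^{1/2}-\boldsymbol\ell\big]\Big)\quad\text{in }L^2(\tau).\tag{5.6}
$$

**Differentiating the cutoffs.** A dot denotes the derivative in the direction $v$. By (5.3), $\dot{\mathbf T}_N=\frac12(A_N\mathbf T_N+\mathbf T_NA_N)$. Let $\mathsf L_N,\mathsf R_N$ be left and right multiplication by $\mathbf T_N$, and $\mathsf L,\mathsf R$ those by $\mathbf T$. For a polynomial $G$ in $r_\pm$, the derivative of $G(\mathbf T_N)$ is $K_G(\mathsf L_N,\mathsf R_N)A_N$, where

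$$
K_G(t_1,t_2)=\frac{G(t_1)-G(t_2)}{t_1-t_2}\cdot\frac{t_1+t_2}2 .
$$

For $G=r_\pm$ this is the resolvent identity, and then $2K_G=G(t_1)+G(t_2)-2G(t_1)G(t_2)$. The Leibniz rule gives the general case. It also shows that if all monomials of $G$ have degree at least $2m$, then $K_G$ is a polynomial in $r_\pm(t_1),r_\pm(t_2)$ with the same property.

This applies to $F$ and to

$$
F_1(t)=\tfrac12tF'(t)=f'(\log t^2)=mF(t)\big(1-r_+(t)r_-(t)\big).
$$

Write $K=K_{F_1}$ and $Z_N=\frac12\tau(F(\mathbf T_N))$. By cyclicity of the trace,

$$
\dot Z_N=\tau(A_NF_1(\mathbf T_N)),\qquad\ddot Z_N=\tau\big(A_N\,K(\mathsf L_N,\mathsf R_N)A_N\big).
$$

By Lemma 5.1 and Hölder's inequality, replacing $\mathbf T_N$ by $\mathbf T$ changes these quantities by $O(N^2\mathrm e^{-\kappa N})$. Lemma 5.2 therefore yields

$$
\dot Z=\lim_N\tau(A_NF_1(\mathbf T)),\qquad\ddot Z=\lim_N\langle A_N,K(\mathsf L,\mathsf R)A_N\rangle_{L^2(\tau)} .\tag{5.7}
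$$

We compare these limits with the derivatives of the integral in (5.5). Put $\dot\lambda(x)=(v_1+v_2)x-\dot\Psi$ and $Z_1=\int f'(\lambda)\mathrm e^{-x}dx>0$. Then

$$
\dot Z=\int f'(\lambda)\,\dot\lambda\,\mathrm e^{-x}dx,\qquad\ddot Z=\int f''(\lambda)\,\dot\lambda^2\,\mathrm e^{-x}dx-Z_1\ddot\Psi .\tag{5.8}
$$

**The gradient.** The ratio $F_1/F$ is bounded, and $\boldsymbol\ell\perp H^{1/2}$. So (5.6) and (5.7) give

$$
\dot Z=\int f'(\lambda)\big[(v_1+v_2)x-v_1D_1-v_2D_2\big]\mathrm e^{-x}dx .
$$

Comparison with (5.8) gives $\dot\Psi=v_1D_1+v_2D_2$. This completes the proof of Theorem 2.2(1). It also shows that $\dot\lambda(x)$ is the sum of the two entries of $\mathbf c(x)$.

**The Hessian.** The adjoint operation fixes $A_N$ and exchanges $\mathsf L$ and $\mathsf R$. Their joint spectral measure in $A_N$ is thus symmetric. Since $K$ is symmetric too, we may replace it in (5.7) by $2wK$. Here $w$ equals $1$, $\frac12$ or $0$ according as $|t_1|$ is less than, equal to or greater than $|t_2|$.

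The degree property gives $|K|\le C\max\{F(t_1),F(t_2)\}$. Hence $2wK=\tilde K\cdot F(t_2)$ with $\tilde K$ bounded, and

$$
\ddot Z=\lim_N\big\langle A_NF(\mathbf T)^{1/2},\ \tilde K(\mathsf L,\mathsf R)\,A_NF(\mathbf T)^{1/2}\big\rangle .
$$

We can now pass to the limit using (5.6).

Let $\mathbf u=\operatorname{sgn}\mathbf T\in\hat M$, whose off-diagonal entries are $u$ and $u^*$. It commutes with $H$. The map $\mathsf E\zeta=\mathbf u\zeta\mathbf u$ is a self-adjoint contraction commuting with $\mathsf Y=\log\Delta_H$. Let $y$ be the spectral variable of $\mathsf Y$. Under $\mathcal U$,

$$
\log t_2^2\leftrightarrow\lambda(x),\qquad\log t_1^2\leftrightarrow\lambda(x+y),\qquad\operatorname{sgn}(t_1t_2)\leftrightarrow\mathsf E .
$$

Thus $w=w(y)$ equals $1,\frac12,0$ for $y<0$, $y=0$, $y>0$. Using $(t_1+t_2)/(t_1-t_2)=(t_1+t_2)^2/(t_1^2-t_2^2)$, the kernel becomes

$$
K=\frac{f'(\lambda(x+y))-f'(\lambda(x))}2\cdot\frac{\cosh(y/2z)+\mathsf E}{\sinh(y/2z)} .
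$$

Its value is $(1+\mathsf E)f''(\lambda(x))$ at $y=0$, and $\frac12f'(\lambda(x))$ at $y=-\infty$. We obtain

$$
\ddot Z=\int\big\langle\mathbf cH^{1/2}-\boldsymbol\ell,\ 2wK\,(\mathbf cH^{1/2}-\boldsymbol\ell)\big\rangle\,\mathrm e^{-x}dx .\tag{5.9}
$$

The vector $\mathbf cH^{1/2}$ lies in the plane spanned by $\operatorname{diag}(h_\xi^{1/2},0)$ and $\operatorname{diag}(0,h_\eta^{1/2})$. On this plane $\mathsf Y=0$, and $\mathsf E$ swaps the two basis vectors. As $\boldsymbol\ell$ is orthogonal to the plane, the cross terms in (5.9) vanish. The term quadratic in $\mathbf c$ equals $\int f''(\lambda)\dot\lambda^2\mathrm e^{-x}dx$, which is the first term of $\ddot Z$ in (5.8).

In the remaining term we integrate over $x$, using $\int f'(\lambda(x+y))\mathrm e^{-x}dx=\mathrm e^yZ_1$. Fubini's theorem applies because $|2wK|\le Cf(\lambda(x))$. The result is

$$
-\ddot\Psi=\langle\boldsymbol\ell,\,w(\mathsf Y)\Lambda\,\boldsymbol\ell\rangle,\qquad\Lambda=(\mathrm e^y-1)\,\frac{\cosh(y/2z)+\mathsf E}{\sinh(y/2z)}\ \ge0 .
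$$

Lemma 5.4 applies to both blocks of $\boldsymbol\ell$, and $\mathsf E$ commutes with the adjoint operation. So the joint spectral measure of $(\mathsf Y,\mathsf E)$ in $\boldsymbol\ell$ obeys the same reflection rule. Since $\Lambda(y)=\mathrm e^y\Lambda(-y)$, this measure becomes even in $y$ on $\mathbb R$ after multiplication by $\Lambda$.

We may therefore replace $w(y)$ by $(1+\mathrm e^y)^{-1}$, because both weights satisfy $w(y)+w(-y)=1$ and $w(-\infty)=1$. This gives

$$
-\ddot\Psi=z\,\big\langle\boldsymbol\ell,\big[g_z(\mathsf Y)+\mathsf E\,\tilde g_z(\mathsf Y)\big]\boldsymbol\ell\big\rangle\ \ge0 .
$$

Finally, $\mathsf E\operatorname{diag}(\zeta_1,\zeta_2)=\operatorname{diag}(u\zeta_2u^*,u^*\zeta_1u)$. Reading off the coefficients of $v_1^2$, $v_2^2$ and $v_1v_2$ proves Theorem 2.3. ∎

### 5.5 Paths ending on the boundary

Inside $\mathcal D^\circ$, (2.4) follows from (2.3). It remains to treat the endpoints.

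We first show that $\Psi$ is upper semicontinuous on $\mathcal D$. By (2.2), $T=T_P$ is a limit in measure of the operators $T\mathbf 1_{[1/n,n]}(|T|)\in L^2(\tau)$. It follows that $p_NTq_N\to T$ in measure. Lower semicontinuity of singular numbers [11, Lemma 3.4] then gives

$$
\mathrm e^{-\Psi/2}=\mu_1(T)=\sup_N\mu_1(p_NTq_N).
$$

Each term of the supremum is continuous in $P$ by (5.1), which proves the claim. Together with monotonicity of $\Psi$, it implies

$$
\Psi(P+(\varepsilon,\varepsilon))\to\Psi(P)\qquad(\varepsilon\downarrow0,\ P\in\mathcal D).
$$

Now take a closed segment in $\mathcal D$ whose interior points lie in $\mathcal D^\circ$. Its translate by $(\varepsilon,\varepsilon)$ lies in $\mathcal D^\circ$, so $\Psi$ is concave on the translate by Theorem 2.3. Letting $\varepsilon\downarrow0$ shows that $\Psi$ is concave on the original closed segment. A finite, concave, upper semicontinuous function on a compact interval is continuous, and hence absolutely continuous. This proves Theorem 2.2(2).

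For part 3, support inclusion gives $\Psi(a,0)=0$, and $D_{\alpha,z}=\Psi/b$. Consider a segment from the line $b=0$ to $(a,b)\in\mathcal D$. If $b>0$, its interior lies in $(0,\infty)^2$. If $b<0$, its interior points $(a',b')$ satisfy $b'>b$ and $b'/a'>b/a$. In both cases the segment is admissible by Proposition 2.1. ∎

## 6 Discussion

The fixed-ray representation is one coordinate of a gradient identity, and the regularity needed to differentiate its integrand is automatic inside the finiteness domain. Theorem 2.4 limits what can be expected beyond this. For the states constructed there, no analytic interpolation of the integer-order sandwiched divergences agrees with the true divergence on any interval.

We have not addressed derivatives at the boundary of $\mathcal D$, nor the extension of the optimized conditional entropies of [6, Section 4] to general algebras. We also do not know whether two pairs of states can have the same sandwiched divergences on one interval of orders and different ones elsewhere.

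## Appendix A. A nowhere analytic divergence

We prove Theorem 2.4. Fix $a=1/c$, and use $b\in(-a,\infty)$ as the variable, with $z=1/(a+b)$. The change from $\alpha$ to $b$ is analytic. If the divergence or the integrand of (1.1) is of class $G^\gamma$ on an interval, then so is $Q$. It therefore suffices to exclude this for $Q$ and rational $\gamma\in(1,2)$.

### A.1 Two-dimensional blocks

For $N\ge1$ and rational $\bar b>-a$, put $p=(1+\mathrm e^{N\bar b})^{-1}$. On $\mathbb C^2$ take

$$
\sigma_{N,\bar b}=\operatorname{diag}(1,\mathrm e^{-N}),\qquad\rho_{N,\bar b}=\mathrm e^{-N}|\zeta\rangle\langle\zeta|,\qquad\zeta=(\sqrt p,\sqrt{1-p}).
$$

Then $\rho_{N,\bar b}\le\sigma_{N,\bar b}$. The moment of this pair is

$$
Q_{N,\bar b}(b)=\Big[\mathrm e^{-Na}\,p\,\big(1+\mathrm e^{-N(b-\bar b)}\big)\Big]^{1/(a+b)}\in(0,1].
$$

**Lemma A.1.** Let $I$ be an open interval containing $\bar b$. Suppose that $1/(a+\bar b)\notin\mathbb Z$ and $1<\gamma<2$. Then there is no $A$ such that $|Q_{N,\bar b}^{(j)}|\le A^{j+1}(j!)^\gamma$ on $I$ for all $N$ and $j$.

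*Proof.* Suppose that such an $A$ exists. For large $N$ put

$$
G(x)=Q_{N,\bar b}(\bar b+x/N),\qquad n=\big\lfloor(N/5\mathrm eA)^{1/(\gamma-1)}\big\rfloor .
$$

Since $\gamma<2$, we have $n/N\to\infty$. For $j\le n$ and $x\in[-5,5]$,

$$
|G^{(j)}(x)|/j!\le A\,(Aj^{\gamma-1}/N)^j\le A\,(5\mathrm e)^{-j}.
$$

Let $\Pi$ be the Taylor polynomial of $G$ at $0$ of degree $n-1$. Then $|\Pi|\le2A$ on the complex disc $|x|\le5$, and $|G-\Pi|\le A\mathrm e^{-n}$ on $[-5,5]$.

The only zero of $1+\mathrm e^{-x}$ in the upper half of this disc is $i\pi$. Let $\Omega_+$ and $\Omega_-$ be the open upper half-disc with the horizontal ray from $i\pi$ to the left, respectively to the right, removed. On these domains $G$ has holomorphic continuations

$$
G_\pm(x)=\exp\Big(z(x)\big[-Na+\log p+\log(1+\mathrm e^{-x})\big]\Big),\qquad z(x)=\frac1{a+\bar b+x/N}.
$$

The branches of $\log(1+\mathrm e^{-x})$ have bounded imaginary part and real part bounded above. Also, $z(x)$ is bounded with positive real part, and $|\log p|\le CN$. Hence $|G_\pm|\le\mathrm e^{CN}$.

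Apply the two-constants theorem to $G_\pm-\Pi$ at the point $4i$. The domains do not depend on $N$, so

$$
|G_+(4i)-G_-(4i)|\le\mathrm e^{-\kappa n+CN}.
$$

On the other hand, the two logarithms at $4i$ differ by $2\pi i$, and $z(4i)\to1/(a+\bar b)\notin\mathbb Z$. Therefore

$$
|G_+(4i)-G_-(4i)|=|G_-(4i)|\,\big|\mathrm e^{2\pi iz(4i)}-1\big|\ge\mathrm e^{-CN}.
$$

The two bounds contradict $n/N\to\infty$. ∎

### A.2 Direct sums

Enumerate all the blocks as $(\rho_i,\sigma_i)$, with moments $Q_i$. For $w$ in the complete metric space $\ell^1_+$ of nonnegative summable sequences, the pair $\bigoplus_iw_i\rho_i\le\bigoplus_iw_i\sigma_i$ has the finite moment $Q_w=\sum_iw_iQ_i$.

Fix an open interval $I\subset(-a,\infty)$ with rational endpoints, a rational $\gamma\in(1,2)$ and an integer $A$. Let $\mathcal E$ be the set of $w$ for which $Q_w$ is smooth on $I$ and satisfies $|Q_w^{(j)}|\le A^{j+1}(j!)^\gamma$ there for all $j$. The map $w\mapsto Q_w$ is continuous in the supremum norm, so $\mathcal E$ is closed by the Arzelà–Ascoli theorem.

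The set $\mathcal E$ has empty interior. Otherwise it would contain some $w$ together with $w+\varepsilon\delta_i$ for all unit sequences $\delta_i$. Subtraction would give $|Q_i^{(j)}|\le2\varepsilon^{-1}A^{j+1}(j!)^\gamma$ on $I$ for all $i$ and $j$, contradicting Lemma A.1.

By Baire's theorem, some $w$ with all $w_i>0$ avoids these countably many sets. Normalizing the two direct sums multiplies $Q_w$ by a positive analytic function. The resulting states prove Theorem 2.4. ∎
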